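\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\def\Z{{\bf Z}}
\def\aff{{\rm aff}}
\def\red{{\rm red}}

\title[Prime-to-$p$ covers of homogeneous spaces]
{Prime-to-$p$ covers of homogeneous spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Lang and Serre \cite{ls} showed that connected \'etale covers of an abelian
variety are isogenies. The same holds for Galois covers of a connected linear
group whose degree is prime to the characteristic (Miyanishi \cite{miy}, Magid
\cite{magid}). Brion and Szamuely \cite{bs} extended this to all connected
algebraic groups and to homogeneous spaces, and bounded the number of generators
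of the Galois groups that occur. The aim of this note is to give a short proof of
their theorem from textbook material.

We fix an algebraically closed field $k$ of characteristic $p\geq 0$. Varieties
over $k$ are integral, algebraic groups are smooth, and Galois covers are finite
and connected. Points are $k$-points unless called generic. A connected algebraic
group $G$ has a largest connected affine subgroup $G_\aff$, and $G/G_\aff$ is an
abelian variety (Chevalley's theorem, see \cite{ros}). We put
$$
d(G)=2g+r,
$$
where $g=\dim G/G_\aff$ and $r$ is the dimension of a maximal torus of $G_\aff$.
For a connected subgroup scheme $H\subset G$, the number $d(H)=2g_H+r_H$ is that
of $H_\red$. Finally, $\pi_1^{(p')}$ stands for the maximal prime-to-$p$ quotient
of the \'etale fundamental group, and $\Z_{(p')}=\prod_{\ell\neq p}\Z_\ell$.

\begin{theo}[\cite{bs}, Theorem 1.2]\label{main}
Let a connected algebraic group $G$ act transitively on a variety $X$, and
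suppose that the stabilizer subgroup scheme $H$ of a point $x\in X$ is connected.
\begin{enumerate}
\item[a)] If $Y\to X$ is an \'etale Galois cover whose group $\Gamma$ has order
prime to $p$, there are a central isogeny $\tilde G\to G$ with kernel $\Gamma$
and a subgroup scheme $\tilde H\subset\tilde G$ mapping isomorphically onto $H$,
such that $Y\cong\tilde G/\tilde H$ over $X$.
\item[b)] There is a continuous surjective homomorphism
$$
\Z_{(p')}^{\,2(g-g_H)+r-r_H}\to\pi_1^{(p')}(X).
$$
\end{enumerate}
\end{theo}

The subgroup $H$ need be neither reduced nor affine. For $H=1$ one obtains the
statement about algebraic groups (\cite{bs}, Proposition 1.1), which here needs
no separate treatment.

The proof of $a)$ in \cite{bs} rests on Orgogozo's theorem \cite{org} that
$\pi_1^{(p')}$ commutes with products, which is proved by means of alterations.
For smooth varieties, the product formula has since been established for tame
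fundamental groups by Battiston \cite{bat}, in the course of a study of regular
singular stratified bundles, and by de Jong \cite{dj}, who reduces to a product
of two curves through a Lefschetz theorem from \cite{ek}. Cheng \cite{cheng}
treats the singular case. We use none of these results. All we need is the
following consequence of the product formula, which has a direct proof.

\begin{prop}\label{axes}
Let $(S,s_0)$ and $(V,v_0)$ be pointed smooth varieties, and let $W\to S\times V$
be an \'etale Galois cover of degree $n$ prime to $p$. If it has a section over
$S\times\{v_0\}$ and a section over $\{s_0\}\times V$, then $n=1$.
\end{prop}

Like de Jong, we pass to curves. However, only one factor is cut down, and any
curve through $s_0$ that meets a certain open set will do, so no Lefschetz
theorem is required. Neither is purity of the branch locus. We then remove the
ramification at infinity by Abhyankar's lemma. This is a classical device
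(\cite{sga1}, Exp.~X and XIII), which Landesman \cite{land} also combines with a
reduction to curves in order to study change of base field. The construction of
$\tilde G$ from Proposition \ref{axes} is the familiar lifting argument for
covers of topological groups.

The larger saving is in part $b)$. In \cite{bs} it is proved by complex topology
if $p=0$. If $p>0$ the proof uses the structure of anti-affine groups, opposite
Borel subgroups, a homotopy exact sequence and the product formula again. Later
work of Borovoi--Demarche \cite{bd} and Demarche--Szamuely \cite{ds} gives finer
descriptions of $\pi_1^{(p')}(X)$, which we do not recover, by means of fibration
sequences. We observe instead that once $a)$ has placed $\Gamma$ in the centre of
$\tilde G$, the bound follows by counting points of order $\ell$. The count is
the same in all characteristics.

Proposition \ref{axes} is proved in Section \ref{secprod} and Theorem \ref{main}
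in Section \ref{sechom}, apart from the count, which occupies Section
\ref{seccent}.

\section{Covers of products}\label{secprod}

The proof of Proposition \ref{axes} has two ingredients. The first is
\emph{Abhyankar's lemma} (\cite{sga1}, Exp.~X, Lemme 3.6) in the following form.
Let $K$ be a discretely valued field, and let $L$ and $K'$ be finite Galois
extensions of $K$ of degrees prime to the residue characteristic. If the
ramification index of $L|K$ divides that of $K'|K$, then $LK'|K'$ is unramified
(in particular, residually separable) at all extensions of the valuation. The
second ingredient is equally standard.

\begin{lem}\label{conn}
Let $q:W\to S$ be a morphism of varieties that has a section. The fibres of $q$
are connected over a dense open subset of $S$. If $q$ is proper, all of them are
connected.
\end{lem}

\begin{proof}
The generic fibre is connected and has a rational point, so it is geometrically
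connected (\cite{ega}, IV, 4.5.13). The same then holds over a dense open subset
(\cite{ega}, IV, 9.7.7). If $q$ is proper, take its Stein factorization
$W\to S'\to S$, in which the first map has connected fibres and $S'$ is a variety
finite over $S$ (\cite{ega}, III, \S 4.3). The induced section $S\to S'$ is a
closed immersion between varieties of equal dimension, so $S'=S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{axes}]
Write $W_s$ for the restriction of $W$ to $\{s\}\times V$. Recall that a
connected \'etale cover with a section has degree $1$.

\smallskip
\noindent\emph{Step I: passage to a curve.}
The section over $S\times\{v_0\}$ is a section of $W\to S$. By Lemma \ref{conn},
the cover $W_s$ is connected for all $s$ in a dense open subset $U\subset S$. If
$s_0\in U$, we are done. Otherwise, take an irreducible curve in $S$ that passes
through $s_0$ and meets $U$. (Near $s_0$, choose a nonzero function $h_1$
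vanishing on $S\setminus U$, extend it to a system of parameters
$h_1,\dots,h_m$ at $s_0$, and take a component through $s_0$ of the locus
$h_2=\dots=h_m=0$.) Let $C$ be the normalization of this curve. The pullback of
$W$ to $C\times V$, which we still call $W$, has the following property:
\begin{itemize}
\item[$(*)$] there are points $c_0,c_1\in C$ such that $W_{c_0}\to V$ has a
section and $W_{c_1}$ is connected.
\end{itemize}
From now on we use only $(*)$, and forget $v_0$. Property $(*)$ implies that $W$
is connected, since each component of $W$ maps onto $C\times V$ and so meets
$W_{c_1}$. It is preserved under base change to a smooth connected curve mapping
onto $C$. It is also preserved when $V$ is replaced by a dense open subset,
because $W_{c_1}$ is smooth and connected, hence irreducible. Neither operation
changes the degree $n$.

\smallskip
\noindent\emph{Step II: passage to a complete curve.}
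Let $\bar C$ be the smooth completion of $C$, and suppose that
$\Sigma=\bar C\setminus C$ is not empty. Choose $t\in k(C)$ with a simple zero at
each point of $\Sigma$. For $c\in\Sigma$, the divisor $\{c\}\times V$ defines a
discrete valuation of $K=k(C\times V)$ with uniformizer $t$. The extensions
$L=k(W)$ and $K'=K(t^{1/n})$ are Galois of degree $n$ over $K$. The ramification
index of the first divides $n$ and that of the second equals $n$, so Abhyankar's
lemma applies.

Replace $\bar C$ by its normalization in $k(C)(t^{1/n})$, and $C$, $\Sigma$, $W$
by their pullbacks. The normalization $\bar W$ of $\bar C\times V$ in $k(W)$ is
now \'etale over the generic points of $\Sigma\times V$, and it coincides with
$W$ over $C\times V$. Its branch locus is therefore a finite union of sets
$\{c\}\times B_c$, with $c\in\Sigma$ and $B_c\subsetneq V$ closed. After removing
the $B_c$ from $V$, the cover $\bar W\to\bar C\times V$ is \'etale of degree $n$
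and satisfies $(*)$. So we may assume that $C$ is complete.

\smallskip
\noindent\emph{Step III: conclusion.}
Pick any $v\in V$, and replace $C$ by a connected component of the \'etale cover
$W|_{C\times\{v\}}$ of $C$. Then $W|_{C\times\{v\}}$ acquires a section. On the
other hand, $(*)$ shows that $W$ is a variety and that the proper morphism
$W\to V$ has a section. By Lemma \ref{conn} its fibre $W|_{C\times\{v\}}$ is
connected. Hence $n=1$.
\end{proof}

The proposition will be applied as a lifting criterion, in which all maps
preserve base points.

\begin{cor}\label{lift}
Let $(Y,y)\to(X,x)$ be an \'etale Galois cover of degree prime to $p$, and let
$S$, $V$ be as in Proposition \ref{axes}. A morphism $S\times V\to X$ lifts to
$Y$ if its restrictions to $S\times\{v_0\}$ and $\{s_0\}\times V$ do.
\end{cor}

\begin{proof}
The component $W$ of $(S\times V)\times_XY$ containing $(s_0,v_0,y)$ is a Galois
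cover of $S\times V$ whose group is a subgroup of that of $Y\to X$. The two given
lifts provide the sections required in Proposition \ref{axes}. Thus
$W\to S\times V$ is an isomorphism, and the projection $W\to Y$ is the desired
lift.
\end{proof}

\begin{rema}\rm
The hypothesis on the degree enters only in Step II. It cannot be dropped: for
$p>0$ the well-known cover $w^p-w=sv$ of the affine plane is connected, yet it
splits over both axes.
\end{rema}

\section{Homogeneous spaces}\label{sechom}

We come to Theorem \ref{main}, starting with part $a)$. We shall use the
uniqueness of lifts: two morphisms from a connected scheme to an \'etale cover
are equal if they have the same projection to the base and agree at one point
(\cite{sz}, Corollary 5.3.3).

Denote the given cover by $f:Y\to X$, and choose $y\in Y$ above $x$. Let
$\tilde G=G\times_XY$ be the pullback of $Y$ along the orbit map of $x$:
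$$
\begin{CD}
\tilde G @>{\psi}>> Y\\
@V{\pi}VV @VV{f}V\\
G @>>> X.
\end{CD}
$$
Its base point is $e=(1,y)$. The orbit map is an $H$-torsor, hence so is $\psi$.
In particular $\psi$ is open and surjective with connected fibres, and
$\tilde G$ is connected because $Y$ is. Thus $\pi$ is an \'etale Galois cover
with group $\Gamma$. Since $G$ and $X$ are smooth, $\tilde G$ and $Y$ are smooth
varieties.

Consider the morphism
$$
\tilde G\times Y\to X,\qquad (u,z)\mapsto\pi(u)f(z).
$$
It is lifted by $\psi$ on $\tilde G\times\{y\}$ and by the identity on
$\{e\}\times Y$. Corollary \ref{lift} and the uniqueness of lifts give a morphism
$\tilde G\times Y\to Y$, written $(u,z)\mapsto u\cdot z$, such that
\begin{equation}\label{act}
f(u\cdot z)=\pi(u)f(z),\qquad u\cdot y=\psi(u),\qquad e\cdot z=z.
\end{equation}
Define a multiplication on $\tilde G$ by
$$
uv=\bigl(\pi(u)\pi(v),\ u\cdot\psi(v)\bigr).
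$$
By (\ref{act}) it takes values in $\tilde G$ and has $e$ as a two-sided unit. We
have $(uv)\cdot z=u\cdot(v\cdot z)$, because both sides lift
$\pi(u)\pi(v)f(z)$ and they agree at $(e,e,y)$. Setting $z=\psi(w)$ shows that
$(uv)w=u(vw)$.

To obtain inverses, note that the endomorphism $(u,v)\mapsto(u,uv)$ of
$\tilde G\times\tilde G$ lies above the automorphism $(a,b)\mapsto(a,ab)$ of
$G\times G$. It may thus be viewed as a morphism between two connected \'etale
covers of $G\times G$ of the same degree, so it is an isomorphism. Evaluating the
inverse isomorphism at $(u,e)$ gives a morphism sending $u$ to a right inverse of
$u$. Therefore $\tilde G$ is an algebraic group acting on $Y$, and $\pi$ is an
\'etale isogeny.

The kernel of $\pi$ is finite, reduced and normal in the connected group
$\tilde G$, hence central. Its translations give $|\Gamma|$ distinct
automorphisms of $\tilde G$ over $G$, which identifies it with $\Gamma$. Finally,
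by (\ref{act}) the orbit map of $y$ is the faithfully flat morphism $\psi$. Hence
$Y\cong\tilde G/\tilde H$, where
$$
\tilde H=\psi^{-1}(y)=H\times\{y\}
$$
is the stabilizer subgroup scheme of $y$. It maps isomorphically onto $H$, and
part $a)$ is proved.

\medskip

For part $b)$ we need the following statement about algebraic groups, to be
proved in the next section. Here ${}_\ell M$ denotes the group of points killed
by $\ell$ in a commutative group $M$.

\begin{prop}\label{count}
Let $H\subset G$ be connected algebraic groups, and let $\Gamma\subset G(k)$ be a
finite central subgroup with $\Gamma\cap H(k)=\{1\}$. Then
$|{}_\ell\Gamma|\leq\ell^{\,d(G)-d(H)}$ for every prime $\ell\neq p$.
\end{prop}

Grant this, and put $m=d(G)-d(H)$. A finite quotient $\Gamma$ of
$\pi_1^{(p')}(X)$ is the group of a cover as in $a)$. It is thus a central
subgroup of $\tilde G$ meeting $\tilde H$ trivially. The image
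$\pi(\tilde G_\aff)$ is a connected affine normal subgroup of $G$ with complete
quotient, so it equals $G_\aff$. As isogenies preserve dimension and rank, we get
$d(\tilde G)=d(G)$. Also $d(\tilde H)=d(H)$, since $\tilde H\cong H$.

Proposition \ref{count}, applied to $\tilde H_\red\subset\tilde G$, now gives
$|{}_\ell\Gamma|\leq\ell^m$ for all $\ell\neq p$. Being abelian of order prime to
$p$, the group $\Gamma$ is therefore generated by $m$ elements. As $\Gamma$
varies, its generating $m$-tuples form an inverse system of nonempty finite sets.
An element of the inverse limit defines a continuous surjection
$\Z_{(p')}^m\to\pi_1^{(p')}(X)$, which proves $b)$.

\section{Central subgroups}\label{seccent}

It remains to establish Proposition \ref{count}. All subgroups in this section
carry their reduced structure, and $\ell$ is a prime different from $p$. We first
recall what $d$ measures in the commutative case.

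\begin{lem}\label{tors}
If $D$ is a connected commutative algebraic group, then
$|{}_\ell D|=\ell^{\,d(D)}$.
\end{lem}

\begin{proof}
The group $D_\aff$ is the product of a torus $T$ and a unipotent group
(\cite{borel}, 4.7 and 10.6), and multiplication by $\ell$ is bijective on the
second factor. In particular $D_\aff(k)$ is $\ell$-divisible. With $A=D/D_\aff$,
the snake lemma yields an exact sequence
$$
0\to{}_\ell T\to{}_\ell D\to{}_\ell A\to 0.
$$
The outer terms have orders $\ell^{\dim T}$ and $\ell^{2\dim A}$
(\cite{mumford}, \S 6).
\end{proof}

We use two more classical facts about a connected algebraic group $G$ with
centre $Z$.
\begin{enumerate}
\item[(i)] The quotient $G/Z$ is affine (\cite{ros}, Theorem 13). This comes from
the conjugation action of $G$ on $\mathcal O_{G,1}/\mathfrak m^i$ for large $i$.
\item[(ii)] A semisimple element of $G_\aff$ that centralizes a maximal torus
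belongs to that torus (\cite{borel}, 11.12 and 12.1).
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{count}]
Take maximal tori $T_H\subset T$ of $H_\aff\subset G_\aff$. The subgroup $E=TZ$
of $G$ is commutative and contains $\Gamma$. An element of ${}_\ell E$ lying in
$G_\aff$ is semisimple, as $\ell\neq p$, and it centralizes $T$. By (ii) it lies
in $T$. So the kernel of ${}_\ell E\to{}_\ell(G/G_\aff)$ is ${}_\ell T$, whence
$$
|{}_\ell E|\leq\ell^{\,2g+r}=\ell^{\,d(G)}.
$$

Let $N$ be the neutral component of $H\cap Z$. The homomorphism $H/N\to G/Z$ has
finite kernel, so $H/N$ is affine by (i). Its quotient $H/NH_\aff$ is both affine
and an abelian variety, hence trivial. Therefore $D=T_HN$ is a connected
commutative subgroup of $H\cap E$ which contains $T_H$ and maps onto $H/H_\aff$.
It follows that $d(D)\geq d(H)$.

Since $\Gamma$ meets $H$ trivially, multiplication embeds $\Gamma\times D(k)$ in
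$E(k)$. With Lemma \ref{tors} we conclude that
\[
|{}_\ell\Gamma|\cdot\ell^{\,d(H)}\leq|{}_\ell\Gamma|\cdot|{}_\ell D|
\leq|{}_\ell E|\leq\ell^{\,d(G)}.\qedhere
\]
\end{proof}

\begin{rema}\rm
The group $TZ$ is modelled on the subgroup $TG_{\rm ant}$ of \cite{bs}, \S 3,
where $G_{\rm ant}$ is the largest anti-affine subgroup of $G$. The main work
there is to show that $\pi_1^{(p')}(TG_{\rm ant})$ maps onto $\pi_1^{(p')}(G)$.
In the argument above, the inclusion $\Gamma\subset Z$ takes the place of that
step.
\end{rema}

\end{document}
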